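\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\Ql}{\overline{\bf Q}_\ell}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\FT}{\operatorname{FT}^{(0,\infty)}}

\begin{document}

\title{Exponential sums on ${\bf A}^n$ with arbitrary leading form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m$ be prime to the characteristic. Fix the terms of degree
greater than $m$ of a polynomial over a finite field, with no condition
on their singularities. We show that if the component of degree $m$
avoids a proper closed set, then the cohomology of the exponential sum
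is pure and concentrated in the middle degree for \emph{every} choice
of the terms of lower degree. For leading forms with isolated
singularities, tame or wild, we compute the dimension. This removes
the restriction on the two highest degrees from theorems of
Adolphson--Sperber and Rojas-Le\'on, and replaces weighted homogeneity
by tameness. An example shows that the conclusion can fail for wild
singularities.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\Fq$ of characteristic $p$ with algebraic closure
$k$, a prime $\ell\neq p$, and a nontrivial character $\psi$ of
${\bf F}_p$. A polynomial $f\in\Fq[x_1,\ldots,x_n]$ gives rise to
\[
S_i(f)=\sum_{x\in{\bf F}_{q^i}^n}
\psi({\rm Tr}_{{\bf F}_{q^i}/{\bf F}_p}f(x)),\qquad
L(f;t)=\exp\Bigl(\sum_{i\geq1}S_i(f)t^i/i\Bigr).
\]
The other additive characters of $\Fq$ are obtained by scaling $f$.
Let $\cL(f)$ be the Artin--Schreier sheaf of $f$ and put
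$H^i_c(f)=H^i_c(\A^n_k,\cL(f))$. We say that $f$ is {\it pure of rank
$N$} if $H^i_c(f)=0$ for $i\neq n$ and $H^n_c(f)$ has dimension $N$ and
is pure of weight $n$. In that case $L(f;t)^{(-1)^{n+1}}$ is a
polynomial of degree $N$ whose reciprocal roots have absolute value
$q^{n/2}$, and $|S_i(f)|\leq Nq^{ni/2}$. A polynomial over $k$ is
defined over some finite field, so the definition applies to it as well.

Let $n\geq2$ and write
\begin{equation}\label{dec}
f=F+G+g,
\end{equation}
where $F\neq0$ and $G$ are homogeneous of degrees $\delta>\delta'\geq1$
and $\deg g<\delta'$. Let $\Sigma\subset\PP^{n-1}$ be the set of
common zeros of the $\partial F/\partial x_i$. When $p\nmid\delta$,
this is the singular locus of $F=0$; if it is also empty, $f$ is pure
of rank $(\delta-1)^n$ by Deligne \cite[8.4]{D1}. Consider the
hypothesis
\begin{equation}\label{hyp}
p\nmid\delta'\quad\text{and}\quad G\text{ has no zero on }\Sigma,
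\end{equation}
which forces $\Sigma$ to be finite. Adolphson and Sperber
\cite[Theorems 1.4, 1.10, 1.11 and Proposition 6.5]{AS} assume
\eqref{hyp} and
\begin{equation}\label{gap}
\delta'/\delta>p/(p^2-p+1).
\end{equation}
They also assume either that $p\mid\delta$ or that the singularities of
$F=0$ are weighted homogeneous of total degrees prime to $p$. They
conclude that $L(f;t)^{(-1)^{n+1}}$ is a polynomial of degree
\begin{equation}\label{rank}
(\delta-1)^n-(\delta-\delta')\sum_{a\in\Sigma}\mu_a,
\end{equation}
where $\mu_a$ is the Milnor number at $a$ of a dehomogenization of $F$.
For weighted homogeneous singularities and $\delta'=\delta-1$, purity
is due to Garc\'{\i}a L\'opez \cite{G}. Rojas-Le\'on \cite{R} proved
the purity conjectured in \cite{AS} for weighted homogeneous
singularities, and for smooth $F=0$ with $p\mid\delta$, again under
\eqref{gap}. Over ${\bf C}$, \eqref{rank} is a formula of
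L\^e--Iomdin type; see \cite{ALM}.

Call an isolated hypersurface singularity {\it tame\/} if it has a
local equation with finite Milnor number and tamely ramified vanishing
cycles, and {\it wild\/} otherwise. By section 2, all local equations
of a tame singularity have the same Milnor number. The weighted
homogeneous singularities above are tame, and so is every singularity
that has a local equation with Milnor number less than $p$.

\begin{theorem}\label{tame}
Assume \eqref{hyp} and $p\nmid\delta$. If the singularities of $F=0$
are tame, then $f$ is pure, of rank \eqref{rank}.
\end{theorem}

Here $\delta'/\delta$ may be arbitrarily small. When $p\mid\delta$ the
whole range of $\delta'$ can also be treated, but the rank changes at
the prime-to-$p$ part of $\delta$.

\begin{theorem}\label{pdiv}
Assume \eqref{hyp} and $\delta=p^\nu\delta_0$, with $\nu\geq1$ and
$p\nmid\delta_0$.

{\rm (a)} If $\delta'>\delta_0$, then $f$ is pure, of rank \eqref{rank}.

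{\rm (b)} If $\delta'=\delta_0$, the same holds if and only if
$F+G^{p^\nu}$ has no zero on $\Sigma$.

{\rm (c)} If $\delta'<\delta_0$ and the singularities of $F=0$, if any,
are tame, then $f$ is pure of rank
\[
(\delta-1)^n-(\delta-\delta')\sum_{a\in\Sigma,\ F(a)=0}\mu_a
-(\delta-\delta_0)\sum_{a\in\Sigma,\ F(a)\neq0}\mu_a.
\]
\end{theorem}

Both theorems rest on the following result, in which nothing at all is
assumed about the terms of high degree. Let $V_m$ be the affine space
of forms of degree $m$ in $x_1,\ldots,x_n$.

\begin{theorem}\label{gen}
Let $f_0\in\Fq[x_1,\ldots,x_n]$ be arbitrary and let $m\geq1$ be prime
to $p$. There are an integer $N\geq0$, positive if $m\geq2$, and a
proper closed subset $B\subset V_m$ such that the following hold for all
$G\in V_m(k)$ and all polynomials $g$ of degree less than $m$.

{\rm (a)} If $G\notin B$, then $f_0+G+g$ is pure of rank $N$.

{\rm (b)} One always has $\dim H^n_c(f_0+G+g)\leq N$. If $N>0$ and
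$G\in B$, the inequality is strict.

{\rm (c)} Let $d$ be prime to $p$, with $d\geq\deg f_0$ and $d>m$. Then
$N\leq(d-1)^n$. If $N>0$, then $B$ is empty or is a hypersurface of
degree at most $d(d-1)^n$.
\end{theorem}

Thus for $m\geq2$, all but a fraction $d(d-1)^n/q$ of the forms $G$
over $\Fq$ give square-root cancellation for every $g$ at once. Purity
for a general pair $(G,g)$ is known from Katz--Laumon \cite{KL}. The
new assertion is that the exceptional set does not involve $g$. In one
variable this follows from the slope decomposition
\cite[Chapter 1]{K}. Deligne \cite{D1} and Garc\'{\i}a L\'opez
\cite{G} treat their families by local normal forms at infinity. We
use instead Beilinson's bound on the dimension of the singular support.

For wild isolated singularities there is still an exact answer. Suppose
that $p\nmid\delta\delta'$ and that $\Sigma$ is finite. Call $G$ {\it
admissible\/} if it has no zero on $\Sigma$ and if, at each
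$a\in\Sigma$, the local equation $h_a=F/G^{\delta/\delta'}$ has finite
Milnor number $\mu(h_a)$. A general $G$ is admissible. Let
$\beta_{a,j}$ be the slopes of the vanishing cycles of $h_a$, listed
with multiplicity, and put
\begin{equation}\label{e}
e(G)=\sum_{a\in\Sigma}\sum_j
\min\{\delta,\ (\delta-\delta')(1+\beta_{a,j})\}.
\end{equation}
In section 4 we define a local condition on $G$ called {\it resonance}.
It can occur only if some $\beta_{a,j}$ equals
$\delta'/(\delta-\delta')$, and then for only finitely many scalar
multiples of $G$.

\begin{theorem}\label{wild}
Suppose that $p\nmid\delta\delta'$ and that $F=0$ has arbitrary isolated
singularities. The integer $N$ of Theorem~$\ref{gen}$ for $f_0=F$ and
$m=\delta'$ is
\[ N=(\delta-1)^n-\min_{G\ {\rm admissible}}e(G). \]
For admissible $G$ and any $g$, the polynomial \eqref{dec} is pure of
rank $N$ if and only if $G$ attains this minimum and is not resonant.
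\end{theorem}

\begin{corollary}\label{cor}
Assume \eqref{hyp} and $p\nmid\delta$. Suppose that each $a\in\Sigma$
satisfies one of the following conditions:

{\rm (i)} $a$ is tame;

{\rm (ii)} $\mu(h_a)\leq p$;

{\rm (iii)} $(\delta-\delta')\mu(h_a)<(p-1)\delta$ and $h_a$ is
integral over its Jacobian ideal.

\noindent Then $f$ is pure of rank $(\delta-1)^n-\sum_ae_a$. Here
$e_a=(\delta-\delta')\mu(h_a)$, except at a wild point with
$\mu(h_a)=p$, where $e_a=\min\{(p-1)\delta,\,p(\delta-\delta')\}$.
\end{corollary}

One might hope that \eqref{hyp} and $p\nmid\delta$ alone imply purity.
This is false: in section 7 we give, for every odd $p$, a counterexample
with a single singular point and $\mu(h_a)=p+1$. So the bound in (ii)
is sharp. For nonisolated singularities we do not obtain equations for
$B$ or a formula for $N$.

{\it Remark}. The results of \cite{AS} come from the degeneration of a
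spectral sequence at $E_{\delta-\delta'+1}$. That degeneration does
not extend to the setting of Theorem~\ref{tame}. When it holds together
with \eqref{gap}, the computation in \cite[section 6]{AS} gives the
degree \eqref{rank} with Tjurina numbers in place of Milnor numbers, so
the two must agree at every singular point. We work with $\ell$-adic
cohomology throughout and make no claim about Dwork's complexes.

\section{Tame and wild singularities}

Let ${\mathcal O}$ be the henselization of $k[y_1,\ldots,y_r]$ at the
origin, with maximal ideal ${\bf m}$. For $h\in{\mathcal O}$ let $J(h)$
be the ideal of partial derivatives and let
$\mu(h)=\dim_k{\mathcal O}/J(h)$. Suppose that $h\in{\bf m}^2$ and
$\mu(h)<\infty$. The vanishing cycles of the constant sheaf along $h$
at the origin are concentrated in degree $r-1$. They form a
representation $\Phi(h)$ of the inertia group, and by \cite[2.4]{D2}
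\begin{equation}\label{milnor}
\mu(h)=\dim\Phi(h)+\Sw\Phi(h).
\end{equation}
We call $h$ tame if $\Sw\Phi(h)=0$. Weighted homogeneous polynomials of
total degree prime to $p$ with an isolated critical point are tame
\cite[proof of Lemma 3.9]{G}.

\begin{lemma}\label{sing}
Let $h$ be as above and let $u\in{\mathcal O}$ be a unit.

{\rm (a)} If $\mu(uh)<\infty$, then $\dim\Phi(uh)=\dim\Phi(h)$. This
dimension, and hence tameness, is independent of $\ell$.

{\rm (b)} If $h$ is tame, then $\mu(uh)=\mu(h)$ and $uh$ is tame.

{\rm (c)} If $\ell$ is a primitive root modulo $p$, each positive slope
of $\Phi(h)$ has multiplicity at least $p-1$. In particular, $h$ is
tame if $\mu(h)<p$.
\end{lemma}

{\it Proof}. (a) A function with finite Milnor number is determined up
to an automorphism of ${\mathcal O}$ by its class modulo ${\bf m}^i$ for
large $i$ (\cite{BGM} and Artin approximation). Take $i$ large enough
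for $h$ and $uh$. Choose forms $P,Q$ of the same large degree on
$\PP^r$ whose dehomogenizations are congruent to $h$ and $u^{-1}$ modulo
${\bf m}^i$. The forms $P$ with this property have arbitrary $1$-jets
at any other point, so we may assume that $P=0$ is smooth away from the
origin. Over the henselization of the line at $s=0$, the pencil $P=sQ$
is smooth except at one point, where it is given by the function $P/Q$.
Hence
\[
(-1)^{r-1}\dim\Phi(uh)=\chi(X')-\chi(\{P=0\}),
\]
where $X'$ is a smooth hypersurface of the same degree. The right side
depends on neither $u$ nor $\ell$.

(b) The wild inertia invariants in the nearby cycles of $h$ are the
cohomology of ${\mathcal O}[h^{-1},h^{1/e}:p\nmid e]$. This ring does
not change when $h$ is replaced by $uh$, because $u$ has a compatible
system of roots of order prime to $p$. With (a) and \eqref{milnor},
this proves (b) whenever $\mu(uh)<\infty$.

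Suppose that $\mu(uh)=\infty$. Choose $i$ such that $J(uh)+{\bf m}^i$
has colength greater than $\mu(h)$, and put
$u'=u(1+\sum c_\alpha y^\alpha)$, summed over $|\alpha|\in\{i,i+1\}$.
These monomials span the $1$-jets at any $y\neq0$. So, for $y$ near the
origin with $h(y)\neq0$, the equation $d(u'h)(y)=0$ imposes $r$
independent conditions on $c$. For general $c$ it therefore has
finitely many solutions $y$. The critical points of $u'h$ on $h=0$ near
the origin are critical points of $h$. Thus $\mu(u'h)$ is finite. It
exceeds $\mu(h)$ because $J(u'h)\subset J(uh)+{\bf m}^i$, which
contradicts the case already proved.

(c) The representation $\Phi(h)$ and its slope decomposition are defined
over ${\bf Q}_\ell$. On a part of positive slope, wild inertia acts
through a nontrivial finite $p$-group, so some element acts with order
$p$. The $p$-th cyclotomic polynomial is irreducible over
${\bf Q}_\ell$, so this part has dimension at least $p-1$. If such a
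part exists, \eqref{milnor} gives $\mu(h)\geq p$. \qed

\section{Proof of Theorem \ref{gen}}

Let $P=V_m\times P'$ be the space of polynomials $\varphi=G+g$ of degree
at most $m$, where $P'$ consists of those of degree less than $m$. Let
$\pi:\A^n\times P\to P$ be the projection. The main step holds for
arbitrary coefficients.

\begin{proposition}\label{lisse}
Let $K\in D^b_c(\A^n_k,\Ql)$ and suppose that $p\nmid m$. There is a
dense open set $U\subset V_m$ such that the cohomology sheaves of
$R\pi_!(K\otimes\cL(\varphi(x)))$ are lisse on $U\times P'$.
\end{proposition}

We use Beilinson's theorem \cite[1.3, 1.4]{B}. A constructible complex
${\mathcal M}$ with finite coefficients on a smooth variety $Z$ has a
singular support $SS({\mathcal M})\subset T^*Z$. This is a closed
conical set of dimension at most $\dim Z$, and its formation commutes
with smooth pullback. Let $\alpha:Z'\to Z$ be smooth and let
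$\beta:Z'\to T$ be a map to a smooth variety. If no nonzero covector on
$T$ pulls back into the image of $\alpha^*SS({\mathcal M})$ in $T^*Z'$,
then $\beta$ is locally acyclic relative to $\alpha^*{\mathcal M}$.

{\it Proof}. By choosing an integral model of $K$ and reducing it, we
may assume that the coefficients form a finite field of characteristic
$\ell$. Extend $K\otimes\cL(\varphi(x))$ by zero to a complex
${\mathcal K}$ on $\PP^n\times P$. It suffices to find $U$ such that
the projection to $U\times P'$ is locally acyclic relative to
${\mathcal K}$. On $\A^n\times P$ this holds by \cite[2.16]{D3}. The
hyperplane at infinity is covered by $n$ standard charts, so it is
enough to treat the chart with coordinates $y_i=x_i/x_n$ ($i<n$) and
$t=1/x_n$.

Since $p\nmid m$, we can choose an integer $e>1$, prime to $\ell$, with
\[ M:=em=1+pr,\qquad r\geq1. \]
Let $X=\operatorname{Spec}k[y,\tau]$ and let $\kappa$ be the map from
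$X$ to the chart given by $t=\tau^e$. On the chart, ${\mathcal K}$ is a
direct summand of $\kappa_*\kappa^*{\mathcal K}$. So it suffices to
prove local acyclicity for $\kappa^*{\mathcal K}$.

Let $z$ be a new variable. Let ${\mathcal M}$ be the complex
$\kappa^*K\otimes\cL(z/\tau^M)$ on $\{\tau\neq0\}\subset X\times\A^1$,
extended by zero. Then $\kappa^*{\mathcal K}=\alpha^*{\mathcal M}$,
where $\alpha:X\times P\to X\times\A^1$ is given by
\[
z=v(y,\tau;\varphi):=\tau^M\varphi(y/\tau^e,1/\tau^e).
\]
The function $v$ is a polynomial congruent to $G(y,1)$ modulo $\tau$.
Its derivative with respect to the coefficient of $x_n^m$ is $1$, so
$\alpha$ is smooth.

Write covectors on $X\times\A^1$ as
$\eta\,dy+\theta\,d\tau+\zeta\,dz$, and put
\[ C=SS({\mathcal M})\cap\{\zeta=1\}. \]
As $SS({\mathcal M})$ is conical of dimension at most $n+1$, we have
$\dim C\leq n$. Where $\tau\neq0$, the complex ${\mathcal M}$ is
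\'etale locally a pullback from $X$, so its singular support lies in
$\zeta=0$. Thus $C$ lies over $\tau=0$.

We now use a symmetry of ${\mathcal M}$. For $b\in k$, the automorphism
\[ (y,\tau,z)\longmapsto(y,\tau,\ z+b^p\tau-b\tau^{M-r}) \]
adds $(b/\tau^r)^p-b/\tau^r$ to $z/\tau^M$. It therefore preserves the
isomorphism class of ${\mathcal M}$, and hence preserves
$SS({\mathcal M})$. It fixes $\tau=0$ pointwise. Since $M-r\geq2$, it
acts on covectors there by $\theta\mapsto\theta+b^p\zeta$. So $C$ is
invariant under all translations of $\theta$, and
\[
C=\Lambda\times\A^1_\theta,\qquad
\Lambda\subset\{(y,z,\eta)\}=\A^{2n-1},\qquad \dim\Lambda\leq n-1.
\]

For each $y$, the linear map $G\mapsto(G(y,1),-d_yG(y,1))$ from $V_m$ to
$\A^n$ is surjective. Hence the pairs $(y,G)$ with
\begin{equation}\label{jet}
(y,\ G(y,1),\ -d_yG(y,1))\in\Lambda
\end{equation}
form a set of dimension at most $(n-1)+(\dim V_m-n)<\dim V_m$. Let $U$
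be the complement of the closure of its image in $V_m$.

Suppose that, at a point with $G\in U$, a covector on $P$ has the same
pullback to $X\times P$ as a covector $\xi+\zeta\,dz$ in
$SS({\mathcal M})$, where $\xi\in T^*X$. Comparing the components along
$X$ gives $\xi+\zeta\,d_Xv=0$. If $\zeta\neq0$, we may scale so that
$\zeta=1$. Then $\tau=0$ and \eqref{jet} holds, which is impossible.
So $\zeta=0$, hence $\xi=0$, and the covector on $P$ is zero.
Beilinson's theorem gives the required local acyclicity. \qed

\smallskip
We now prove Theorem~\ref{gen}. Put
${\mathcal G}=R\pi_!\cL(f_0+\varphi)$, whose stalk at $\varphi$ has
cohomology $H^*_c(f_0+\varphi)$. Evaluation defines a closed immersion
$\iota$ of $\A^n$ in the dual space of $P$, and
${\mathcal G}[n+\dim P]$ is the Fourier transform of
$\iota_*\cL(f_0)[n]$. It is therefore a geometrically irreducible
perverse sheaf, pure of weight $n+\dim P$ \cite[section 2]{KL}. By
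Proposition~\ref{lisse}, the restriction of ${\mathcal G}$ to
$U\times P'$ is a lisse sheaf ${\mathcal H}$ placed in degree $n$. Let
$N$ be its rank.

If $m\geq2$ and $G\in U$, the set $G+V_1$ lies in $U\times P'$. The
restriction of ${\mathcal G}$ to it is a shift of the Fourier transform
of $\cL(f_0+G)$, which is nonzero. So $N>0$.

If $N=0$, take $B=V_m\setminus U$. A perverse sheaf supported on a
proper closed subset of $P$ has no cohomology in degree $-\dim P$. Thus
$H^n_c(f_0+\varphi)=0$ for all $\varphi$, and (a) and (b) hold.

If $N>0$, then up to shift ${\mathcal G}$ is the intermediate extension
of ${\mathcal H}$. Let $Z$ be the complement of the largest open set to
which ${\mathcal H}$ extends as a lisse sheaf. By Zariski--Nagata
purity, every component of $Z$ has codimension one. Each is contained
in $(V_m\setminus U)\times P'$, and so is a component of that set.
Hence $Z=B\times P'$, where $B$ is empty or a hypersurface. Outside
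$Z$, the complex ${\mathcal G}$ is a lisse sheaf in degree $n$, pure of
weight $n$. This gives (a). Everywhere, the cohomology sheaf of
${\mathcal G}$ in degree $n$ is the ordinary direct image of
${\mathcal H}$. Its stalk has dimension at most $N$, with equality only
at points across which ${\mathcal H}$ extends as a lisse sheaf. This
gives (b).

For (c), apply (a) and (b) with $f_0=0$ and $m=d$. By Deligne's
theorem, every polynomial $f$ of degree at most $d$ in $n$ variables
satisfies $\dim H^n_c(f)\leq(d-1)^n$. In particular $N\leq(d-1)^n$.
Suppose that $N>0$. A general line $c\mapsto\varphi_0+c\varphi_1$ in
$P$ meets $Z$ in $\deg B$ points. It avoids the set, of codimension at
least two, where ${\mathcal G}$ has cohomology in degrees other than
$n$. On this line ${\mathcal G}$ is thus a sheaf ${\mathcal H}'$ in
degree $n$, and the Grothendieck--Ogg--Shafarevich formula gives
$\chi_c(\A^1,{\mathcal H}')\leq N-\deg B$. Moreover,
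\[
H^1_c(\A^1,{\mathcal H}')=
H^{n+1}_c(\A^{n+1},\cL(f_0+\varphi_0+c\varphi_1))
\]
has dimension at most $(d-1)^{n+1}$. Therefore
$\deg B\leq N+(d-1)^{n+1}\leq d(d-1)^n$. \qed

\section{Reduction to an Euler characteristic formula}

In sections 4--6 we assume that $\Sigma$ is finite and $p\nmid\delta'$,
and we write $\delta=p^\nu\delta_0$ with $\nu\geq0$ and
$p\nmid\delta_0$. Let $N$ and $B$ be given by Theorem~\ref{gen} for
$f_0=F$ and $m=\delta'$. Put
\[ E(f)=(-1)^n\chi_c(\A^n_k,\cL(f)). \]
The next lemma reduces purity to a computation of Euler characteristics
(compare \cite{R}), and only for polynomials with two homogeneous
components.

\begin{lemma}\label{red}
Every $f$ of the form \eqref{dec} satisfies $E(f)\leq N$. It is pure of
rank $N$ if and only if $E(F+G)=N$.
\end{lemma}

{\it Proof}. Let $j:\A^n\to\PP^n$ be the inclusion and let $D$ be the
hyperplane at infinity. Near a point of $D\setminus\Sigma$, write
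$f=\phi/t^\delta$ in a standard chart, where $t=0$ defines $D$ and
$\phi|_D$ is a dehomogenization of $F$. If $d(\phi|_D)\neq0$ at the
point, then $\cL(f)$ is a smooth pullback of $\cL(z/t^\delta)$, whose
nearby cycles along $t=0$ vanish \cite[1.3.1.2]{L}. Otherwise Euler's
relation shows that $p\nmid\delta$ and that $\phi$ is a unit, so
$f=t_1^{-\delta}$ for an \'etale local equation $t_1$ of $D$. In both
cases $Rj_*\cL(f)$ vanishes at the point.

The cone of $j_!\cL(f)\to Rj_*\cL(f)$ is therefore supported on the
finite set $\Sigma$. By Artin's vanishing theorem, both this cone and
$H^*(\A^n_k,\cL(f))$ lie in degrees at most $n$. So $H^i_c(f)=0$ for
$i>n+1$, and by duality also for $i<n$. Thus
\[ E(f)=\dim H^n_c(f)-\dim H^{n+1}_c(f)\leq N, \]
with equality exactly when the two dimensions are $N$ and $0$. If
$N>0$, Theorem~\ref{gen} shows that both conditions of the lemma are
equivalent to $G\notin B$. If $N=0$, then $\delta'=1$ and $g$ is
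constant, and both conditions say that $H^*_c(F+G)=0$. \qed

\smallskip
Suppose that $G$ has no zero on $\Sigma$. Let $Y\subset\A^n$ be the
hypersurface $G=1$. It is an \'etale Galois cover of degree $\delta'$
of $\PP^{n-1}\setminus\{G=0\}$. Put $h=F|_Y$. For each $a\in\Sigma$,
choose $\tilde a\in Y$ over $a$, let $h_a$ be the germ of $h$ there, and
put $c_a=h(\tilde a)$. In an affine chart of $\PP^{n-1}$ we have
$h_a=FG^{-\delta/\delta'}$, and $J(h_a)$ is generated by the
coefficients of
\begin{equation}\label{jac}
\delta'G\,dF-\delta F\,dG.
\end{equation}
As before, we call $G$ admissible if all the $\mu(h_a)$ are finite.

If $p\mid\delta$, then $\mu(h_a)=\mu_a$, which is finite by Euler's
relation. So $G$ is always admissible. If $p\nmid\delta$, then
$c_a=0$, and a general $G$ is admissible. Indeed, at a point where
$F\neq0$, the vanishing of \eqref{jac} imposes $n-1$ independent linear
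conditions on $G$. For general $G$ it thus holds at finitely many such
points. Where $F=0$ and $G\neq0$, it holds only on $\Sigma$.

Let $\FT$ be Laumon's local Fourier transformation \cite[2.4.3]{L}. It
takes a representation of dimension $r$ and slope $\beta$ to one of
dimension $r(1+\beta)$ and slope $\beta/(1+\beta)$. Let $[\delta]$ be
the map $\rho\mapsto\rho^\delta$. For admissible $G$, define
representations of the inertia group at $\rho=\infty$ by
\[
W_a=[\delta]^*\FT\Phi(h_a-c_a)\otimes\cL(c_a\rho^\delta),\qquad
W'_a=W_a\otimes\cL(\rho^{\delta'}).
\]
Both have dimension $\mu(h_a)$, by \eqref{milnor}. Changing $\tilde a$
replaces $\rho$ by $\zeta\rho$ with $\zeta^{\delta'}=1$, so it does not
affect their slopes. Pullback by $[\delta]$ multiplies slopes by
$\delta_0$. Hence the slopes of $W_a$ are all equal to $\delta_0$ if
$c_a\neq0$. If $c_a=0$, they are the numbers
$\delta_0\beta/(1+\beta)$, where $\beta$ runs over the slopes of
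$\Phi(h_a)$.

We say that $G$ is {\it resonant\/} if some $W'_a$ has a slope less than
$\delta'$. This requires that $\delta'$ be a slope of $W_a$. Up to a
scaling of $\rho$, replacing $G$ by $cG$ replaces $W'_a$ by
$W_a\otimes\cL(c\rho^{\delta'})$. An irreducible constituent of $W_a$
acquires a slope less than $\delta'$ for at most one $c$. So only
finitely many multiples of $G$ are resonant.

\begin{proposition}\label{euler}
If $G$ is admissible, then
\[
E(F+G)=(\delta-1)^n-\sum_{a\in\Sigma}\bigl(\delta\mu(h_a)-\Sw W'_a\bigr).
\]
\end{proposition}

The proof occupies sections 5 and 6. We first deduce the remaining
results of section 1. Put
\[ e(G)=\sum_{a\in\Sigma}\sum_\sigma(\delta-\max\{\delta',\sigma\}), \]
where $\sigma$ runs over the slopes of $W_a$ with multiplicity. When
$p\nmid\delta$, this agrees with \eqref{e}. By
Proposition~\ref{euler},
\[ E(F+G)\leq(\delta-1)^n-e(G), \]
with equality exactly when $G$ is not resonant. Scaling $G$ leaves
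$e(G)$ unchanged and removes resonance, so Lemma~\ref{red} gives
$(\delta-1)^n-e(G)\leq N$. Equality holds for admissible $G\notin B$,
and such $G$ exist. Applying Lemma~\ref{red} again, we obtain the
statement of Theorem~\ref{wild}, whether or not $p$ divides $\delta$.

{\it Proof of Theorem~$\ref{tame}$}. By Lemma~\ref{sing}(b), every $G$
with no zero on $\Sigma$ is admissible, $\mu(h_a)=\mu_a$, and $W_a$ has
only the slope $0$. So no such $G$ is resonant, and $e(G)$ has the
constant value $(\delta-\delta')\sum\mu_a$. \qed

{\it Proof of Theorem~$\ref{pdiv}$}. If $\delta'\geq\delta_0$, then
$e(G)$ has the constant value $(\delta-\delta')\sum\mu_a$. Resonance
requires $\delta'=\delta_0$ and $c_a\neq0$ for some $a$. In that case
$W'_a$ is the tensor product of a representation with slopes less than
$\delta'$ and $\cL((c_a^{1/p^\nu}+1)\rho^{\delta'})$. So resonance
occurs exactly when some $c_a=F(a)/G(a)^{p^\nu}$ equals $-1$. This
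proves (a) and (b). In (c), the slopes of $W_a$ are $0$ if $F(a)=0$ and
$\delta_0$ otherwise. Again $e(G)$ is constant and there is no
resonance. \qed

{\it Proof of Corollary~$\ref{cor}$}. The integer $E(f)$ is determined
by $L(f;t)$, and $N$ is its maximum over $G$ and $g$. By
Lemma~\ref{red} we may therefore take $\ell$ to be a primitive root
modulo $p$. Let $G^*$ be a general form of degree $\delta'$, with germs
$h^*_a$. Then $e(G^*)$ is minimal, and $\mu(h^*_a)\leq\mu(h_a)$ by
\eqref{jac} and semicontinuity. It suffices to show that each $a$
contributes $e_a$ to both $e(G)$ and $e(G^*)$, and causes no resonance.
We have seen this for tame $a$.

Suppose that $a$ is wild and $\mu(h_a)\leq p$. By Lemma~\ref{sing}(c)
and \eqref{milnor}, both $\Phi(h_a)$ and $\Phi(h^*_a)$ have dimension
$p-1$ and the single slope $1/(p-1)$. This gives the stated
contribution. The slope of $W_a$ is $\delta/p$, which is not an
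integer.

Suppose that (iii) holds. We have $J(h^*_a)\subset J(h_a)+(h_a)$, and
the latter ideal has the same Samuel multiplicity as $J(h_a)$. The two
Jacobian ideals are generated by regular sequences, so their
multiplicities are their colengths. Hence $\mu(h^*_a)\geq\mu(h_a)$, and
equality holds. By Lemma~\ref{sing}(c), every positive slope $\beta$ of
either germ satisfies $(p-1)(1+\beta)\leq\mu(h_a)$. Thus
$(\delta-\delta')(1+\beta)<\delta$ for all slopes $\beta$. There is no
resonance, and both contributions equal $(\delta-\delta')\mu(h_a)$. \qed

\section{Proof of Proposition \ref{euler} when $p\nmid\delta$}

We use the fact that pullback to an \'etale Galois cover of degree prime
to $p$ multiplies the Euler characteristic of a lisse sheaf by the
degree \cite{I}.

We first compute $E(F)$. Let $X\subset\PP^{n-1}$ be the hypersurface
$F=0$. The affine cone over $X$ has Euler characteristic $1$. Its
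complement in $\A^n$ has the cover $\{F=1\}\times{\bf G}_m$ of degree
$\delta$, on which $F$ becomes $\rho^\delta$. Hence
\[ \chi_c(\A^n,\cL(F))=1-\delta\,\chi_c(\PP^{n-1}\setminus X). \]
For a smooth hypersurface $X'$ of degree $\delta$, this number is
$(1-\delta)^n$. Let $l$ be a general linear form. Then $F/l^\delta$
has finite Milnor numbers on $\Sigma$, by the case $\delta'=1$ of the
discussion after \eqref{jac}. The pencil $F=sl^\delta$ and
Lemma~\ref{sing}(a) give
$\chi(X')-\chi(X)=(-1)^n\sum_a\dim\Phi(h_a)$. Therefore
\begin{equation}\label{EF}
E(F)=(\delta-1)^n-\delta\sum_{a\in\Sigma}\dim\Phi(h_a).
\end{equation}

\begin{lemma}\label{inf}
The vanishing cycles of $Rh_!\Ql$ at $0\in\A^1$ are concentrated in
degree $n-2$. They form the direct sum of the spaces $\Phi$ attached to
the germs of $h$ at the points of $Y$ over $\Sigma$.
\end{lemma}

{\it Proof}. The critical points of $h$ on $h=0$ are the points over
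$\Sigma$. Compactify $h$ by the scheme
\[
\overline Y=\{G(x)=x_0^{\delta'},\ F(x)=sx_0^\delta\}
\subset\PP^n\times\A^1_s.
\]
It suffices to show that the constant sheaf on $Y$, extended by zero,
has no vanishing cycles on the boundary $x_0=F=G=0$. Since $G$ has no
zero on $\Sigma$, the hypersurface $X$ is smooth at such a point. So we
may take local coordinates $(w,y',t)$ on $\PP^n$ there, where $w$ and
$t$ are the dehomogenizations of $F$ and $x_0$, and $(w,y')$ are
coordinates on $\PP^{n-1}$. In the henselian local ring, write
$G=G_0(y')+wG_1(w,y')$. Then $\overline Y$ is defined by $w=st^\delta$
and
\[
G_0(y')=t_1^{\delta'},\qquad
t_1=t\,(1-st^{\delta-\delta'}G_1)^{1/\delta'}.
\]
In the coordinates $(y',t_1,s)$, neither this equation nor the boundary
$t_1=0$ involves $s$. So the pair is \'etale locally a product with the
$s$-line, and \cite[2.16]{D3} applies. \qed

\smallskip
Let ${\mathcal N}$ be the complex on $\A^1$ with stalk
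$R\Gamma_c(Y,\cL(\tau h))$ at $\tau$, that is, the unshifted Fourier
transform of $Rh_!\Ql$. The sheaves $\cL(F+G)$ and $\cL(F)$ agree on
$G=0$. The complement of $G=0$ has the cover $Y\times{\bf G}_m$ of
degree $\delta'$, given by $(y,\rho)\mapsto\rho y$. On this cover
$F=\rho^\delta h$ and $G=\rho^{\delta'}$. Hence
\[
(-1)^n\delta'\bigl(E(F+G)-E(F)\bigr)=
\chi_c({\bf G}_m,[\delta]^*{\mathcal N}\otimes\cL(\rho^{\delta'}))
-\chi_c({\bf G}_m,[\delta]^*{\mathcal N}).
\]
By the Grothendieck--Ogg--Shafarevich formula, the right side is
$-\Theta({\mathcal N}_\infty)$. Here ${\mathcal N}_\infty$ is the
virtual representation of inertia at infinity defined by ${\mathcal N}$,
and
\[
\Theta(W)=\Sw([\delta]^*W\otimes\cL(\rho^{\delta'}))-\Sw([\delta]^*W).
\]
Since $p\nmid\delta$ and $\delta>\delta'$, the additive function
$\Theta$ vanishes on representations whose slopes are at least $1$. By
stationary phase \cite[2.3.3.1, 2.4.3]{L} and Lemma~\ref{inf}, the part
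of ${\mathcal N}_\infty$ with slopes less than $1$ is
$(-1)^{n-1}\sum\FT\Phi$, summed over the points of $Y$ above $\Sigma$.
There are $\delta'$ points above each $a$, and they give the same value
of $\Theta$. Thus
\[
E(F+G)-E(F)=\sum_{a\in\Sigma}\bigl(\Sw W'_a-\delta\Sw\Phi(h_a)\bigr).
\]
Together with \eqref{EF} and \eqref{milnor}, this proves the
proposition in this case. \qed

\section{Proof of Proposition \ref{euler} when $p\mid\delta$}

Suppose first that $p=\delta=2$, so that $G$ is linear. If $\Sigma$ is
empty, an affine change of variables turns $F+G$ into
$\sum x_{2i-1}x_{2i}$ plus a constant, and both sides of the formula are
$1$. Otherwise $\Sigma=\{a\}$, $\mu_a=1$ and $n$ is odd. Then $F+G$
becomes $\sum x_{2i-1}x_{2i}+c_ax_n^2+x_n$ plus a constant. Both sides
are $0$ if $c_a\neq1$ and $-1$ if $c_a=1$.

Now let $\delta>2$ and put ${\mathcal F}=j_!\cL(F+G)$ on $\PP^n$. We
use Saito's characteristic cycle, formed after reduction modulo $\ell$;
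reduction changes neither Euler characteristics nor Swan conductors.
Put $C=(-1)^nCC({\mathcal F})$, an $n$-dimensional cycle on $T^*\PP^n$,
and let $O$ be the zero section. We need three facts.
\begin{itemize}
\item The index formula \cite[Theorem 7.13]{S1}: $E(F+G)=(C,O)$.
\item The Milnor formula \cite[Theorem 5.9]{S1}: let $t$ be an \'etale
local function such that $dt$ meets the singular support only over the
point $a$. Then $(C,dt)_a$ is $(-1)^{n-1}$ times the alternating sum
of $\dim+\Sw$ on the vanishing cycles of ${\mathcal F}$ along $t$ at
$a$.
\item For $p\mid\delta$ and $\delta>2$, the extension by zero of
$\cL(z/t^\delta)$ to $\A^2$ has characteristic cycle equal to the zero
section plus $\delta$ times the line bundle spanned by $dz$ along $t=0$
(\cite{S2} and \cite[Theorem 7.14]{S1}). Its singular support is the
support of this cycle.
\end{itemize}

Let $D$ be the hyperplane at infinity. Since $p\mid\delta$, the form
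$d(F+G)$ has a pole of order $\delta$ along $D$ and defines a section
$\omega$ of $\Omega^1_{\PP^n}(\delta D)|_D$. The image of $\omega$ in
$\Omega^1_D(\delta)$ vanishes exactly on $\Sigma$, with multiplicities
$\mu_a$. Writing $[H^i]$ for the coefficient of $H^i$, we get
\begin{equation}\label{summu}
\sum_a\mu_a=[H^{n-1}]\frac{(1-H)^n}{1-\delta H}.
\end{equation}
Near a point of $D\setminus\Sigma$, the sheaf ${\mathcal F}$ is a smooth
pullback of the sheaf in the third fact. So, away from $\Sigma$, the
cycle $C$ is $O$ plus $\delta$ times the line bundle spanned by
$\omega$.

The kernel of $\Omega^1_{\PP^n}(\delta D)|_D\to\Omega^1_D(\delta)$ is
${\mathcal O}_D(\delta-1)$. Choose a section $\eta$ of it with no zero
on $\Sigma$. For all but finitely many $\epsilon\in k$, the section
$\omega+\epsilon\eta$ vanishes nowhere and spans a line bundle
$L_\epsilon\simeq{\mathcal O}_D(-\delta)$ in $T^*\PP^n|_D$. Let $L_0$
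be the specialization of the cycle $L_\epsilon$ to $\epsilon=0$. Then
$C$ and $O+\delta L_0$ agree away from $\Sigma$, so
\[ C=O+\delta L_0+\sum_{a\in\Sigma}k_a\,T^*_a\PP^n \]
for some integers $k_a$. The number $(L_0,O)=(L_\epsilon,O)$ is the
degree of the top Chern class of $T^*\PP^n|_D/L_\epsilon$. The index
formula and \eqref{summu} therefore give
\begin{equation}\label{index}
\begin{split}
E(F+G)&=[H^n](1-H)^{n+1}
+\delta\,[H^{n-1}]\frac{(1-H)^{n+1}}{1-\delta H}+\sum_ak_a\\
&=[H^n]\frac{(1-H)^{n+1}}{1-\delta H}+\sum_ak_a
=(\delta-1)^n+\sum_a(k_a-\mu_a).
\end{split}
\end{equation}

It remains to find $k_a$. The map $Y\times\A^1\to\PP^n$,
$(y,t)\mapsto(t:y)$, is \'etale, and $F+G$ pulls back to
$ht^{-\delta}+t^{-\delta'}$. Near $(\tilde a,0)$, the bundle
$L_\epsilon$ is spanned by $dh+w_\epsilon\,dt$ for a function
$w_\epsilon$, and $w_\epsilon(\tilde a)\neq0$ for general $\epsilon$.
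So $L_\epsilon$ meets $dt$ in the scheme $dh=0$, which has length
$\mu_a$. The closure of the family $L_\epsilon$ meets $dt$ only over
$\tilde a$, so conservation of number gives $(L_0,dt)_a=\mu_a$. Hence
\[ (C,dt)_a=\delta\mu_a+k_a. \]

By \cite[Lemma 2.1]{F}, the nearby cycles of $\cL(\tau(h-c_a))$ at
$\tilde a$, as $\tau\to\infty$, are $\FT\Phi(h_a-c_a)$ placed in degree
$n-1$. Nearby cycles commute with the base change $\tau=t^{-\delta}$
\cite[3.7]{D3}. Since ${\mathcal F}$ is zero on $t=0$, its vanishing
cycles along $t$ at $(\tilde a,0)$ are $W'_a$ placed in degree $n-1$,
with $\rho=1/t$. The Milnor formula now gives
\[ \delta\mu_a+k_a=\mu_a+\Sw W'_a. \]
Substituting in \eqref{index} completes the proof. \qed

\section{Examples}

In these examples $n=2$, the variables are $x$ and $y$, and $\Sigma$ is
the single point $a=(1:0)$.

{\it Tameness cannot be dropped from Theorem~$\ref{tame}$}. Let $p$ be
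odd and let
\[ f=2xy^p+x^2+y^2=(x+y^p)^2-(y^{2p}-y^2). \]
Here $\delta=p+1$ and $\delta'=2$ are prime to $p$, and both \eqref{hyp}
and \eqref{gap} hold. But $\cL(f)\simeq\cL((x+y^p)^2)$. So the
cohomology is one-dimensional and lies in degree $3$, and
$|S_i(f)|=q^{3i/2}$. In particular $L(f;t)^{-1}$ is not a polynomial.
The germ $h_a=2y^p(1+y^2)^{-(p+1)/2}$ has Milnor number $p+1$.

{\it The rank need not be a sum of Milnor numbers}. Let $F=y^pR(x,y)$,
where $R$ is squarefree, $R(1,0)\neq0$ and $p\nmid\delta\delta'$. The
point $a$ is wild, and $\mu(h_a)=p$ for general $G$. By
Corollary~\ref{cor}, $f$ is then pure of rank
\[ (\delta-1)^2-\min\{(p-1)\delta,\ p(\delta-\delta')\} \]
for every $g$. This exceeds $(\delta-1)^2-(\delta-\delta')\mu(h_a)$
exactly when $\delta'<\delta/p$. For instance, $xy^p+x+y$ has no
critical points and is pure of rank $1$.

{\it The condition $p\nmid\delta'$ is needed}. Let $f=y^\delta+x^p-x$
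with $\delta>p$ and $p\nmid\delta$. The singularity at $a$ is weighted
homogeneous and $G(a)\neq0$. But $\cL(f)\simeq\cL(y^\delta)$, so
$H^3_c(f)$ has dimension $\delta-1$.

\end{document}
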